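# Unbounded Symmetry Breaking for Quasiconformal Homeomorphisms of CR Circle Bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two $S^1$-invariant CR structures on a contact circle bundle, let $K$ be the infimum of the maximal dilatations of the quasiconformal homeomorphisms between them, and let $K_{\rm eq}$ be the infimum over the equivariant ones. We show that $K$ gives no upper bound for $K_{\rm eq}$. Every contact circle bundle, in particular $S^3$, carries smooth pairs with $K$ arbitrarily close to $1$ and $K_{\rm eq}$ arbitrarily large. We also show that $K_{\rm eq}/K$ is unbounded when one of the two structures is prescribed, for example when it is the standard sphere.

*Key words:* CR structures, quasiconformality, circle actions, area-preserving maps.

## 1. Introduction

The extremal quasiconformal map in a homotopy class of maps between closed hyperbolic Riemann surfaces is unique. It therefore inherits every symmetry of the problem, and the Teichmüller distance between symmetric surfaces can be computed from equivariant maps alone.

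Lempert asked for a description of the homeomorphisms of least dilatation between two CR structures on a contact 3-manifold (see [12]). Tang [12] studied this problem for structures invariant under a free transversal circle action. Two numbers are then attached to a pair $M_1,M_0$. One is the infimum $K(M_1,M_0)$ of the maximal dilatations of all quasiconformal homeomorphisms. The other is the infimum $K_{\rm eq}(M_1,M_0)$ over the equivariant ones. Clearly $K\le K_{\rm eq}$, and the symmetry is said to be broken if the inequality is strict.

Tang showed that equivariant maps descend to area-preserving maps of the orbit surface, and he computed $K_{\rm eq}$ between the standard $S^3$ and a family of invariant structures. His Theorem 6.1 asserts that $K<K_{\rm eq}$ for this family. Its proof is a second variation and gives no lower bound for the gap. In the arXiv version that proof also contains an error, described at the end of Section 2, so we do not use the theorem. In the opposite direction, Tang [13] found equivariant maps of circle bundles over flat tori which are extremal among $C^2$ maps in their homotopy classes. Later work on extremal maps has mostly concerned mean distortion in the Heisenberg group; see [1], [14] and the survey [10]. We know of no earlier result on the size of the gap.

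There are two natural questions. Can $K_{\rm eq}$ be bounded in terms of $K$, at least for $K$ near $1$? If one structure is fixed, are equivariant maps optimal up to a constant factor? We answer both in the negative.

First, on every contact circle bundle, and for all $\varepsilon>0$ and $N>1$, we construct smooth invariant structures with
$$K(M_1,M_0)<1+\varepsilon,\qquad K_{\rm eq}(M_1,M_0)\ge N$$
(Theorem 4.1). Second, for every invariant $M_0$ and every $N>1$, we construct a smooth invariant $M_1$ with
$$K_{\rm eq}(M_1,M_0)\ge N\,K(M_1,M_0)$$
(Theorem 6.2). In particular, symmetry breaking against the standard sphere does occur, and by an arbitrarily large factor. In both theorems the better map is smooth and contact isotopic to the identity. We do not know whether the conclusion of the first theorem can be reached with $M_0$ prescribed.

Several ingredients come from elsewhere. Section 3 is a smooth, area-preserving form of the snowflake parametrization of Grushin planes; compare Romney and Vellis [11]. The change of circle action in Section 4 is the twist used by Eliashberg, Kim and Polterovich [5]. Lemma 5.1 rests on the non-additivity of rotation numbers, studied by Jankins and Neumann [7] and by Calegari and Walker [4]. The scheme of forcing a little more stretch at each scale, used in Section 5, is due to Burago and Kleiner [3] and McMullen [9]; see also Laakso [8].

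## 2. Invariant CR Structures and Equivariant Homeomorphisms

A *contact circle bundle* is a closed connected 3-manifold $M$ with a contact form $\eta$ whose Reeb flow is a free circle action. We scale $\eta$ so that the period is $1$, and write $S^1=\mathbb R/\mathbb Z$. Let $p:M\to\Sigma$ be the projection to the orbit surface. Then $d\eta=p^*\omega$ for an area form $\omega$ on $\Sigma$ [2]. The area of a set $A$ is denoted by $|A|$.

By a *metric* on $\Sigma$ we always mean a smooth Riemannian metric with area form $\omega$. A metric $g_i$ lifts to $HM=\ker\eta$ and defines an invariant CR manifold $M_i$. Every invariant CR structure arises in this way, up to a conjugation which does not affect dilatations.

**Definition 2.1** ([12]). A homeomorphism $f:M_1\to M_0$ is *quasiconformal* if it is absolutely continuous on almost every curve of each smooth local Legendrian fibration, is differentiable almost everywhere with $f_*HM\subset HM$, and
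$$K(f)=\operatorname*{ess\,sup}_{q\in M}\frac{\max|f_*Y|_{g_0}}{\min|f_*Y|_{g_0}}<\infty .$$
Here $Y$ runs over the $g_1$-unit vectors of $H_qM$. The map is *equivariant* if it commutes with the circle action.

The following is the only result of [12] used in our proofs.

**Theorem 2.2** ([12, Theorem 3.5]). *An equivariant quasiconformal homeomorphism $f:M_1\to M_0$ induces an area-preserving quasiconformal homeomorphism $F:(\Sigma,g_1)\to(\Sigma,g_0)$, and $K(F)=K(f)$.*

**Corollary 2.3.** *If $K_{\rm eq}(M_1,M_0)<L^2$, there is an area-preserving $L$-bi-Lipschitz homeomorphism $(\Sigma,g_1)\to(\Sigma,g_0)$.*

*Proof.* Take $F$ as above with $K(F)<L^2$. It is a Sobolev map whose Jacobian has absolute value $1$, so $\|DF\|\le L$ almost everywhere. Hence $F$ is $L$-Lipschitz. The same argument applies to $F^{-1}$. ∎

Let $f$ be a contact diffeomorphism, with $f^*\eta=\lambda\eta$ and $\lambda>0$. For $v\in T_z\Sigma$ and $q\in p^{-1}(z)$, let $v_q\in H_qM$ be the lift of $v$, and put
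$$\|v\|_f=\max_{q\in p^{-1}(z)}\frac{|f_*v_q|_{g_0}}{\sqrt{\lambda(q)}}. \tag{2.1}$$
This is a continuous family of norms which depends only on $f$ and $g_0$. We write $\ell_f(\gamma)$ for the length of a curve $\gamma\subset\Sigma$ in these norms. The determinant of $f_*|_{HM}$ is $\lambda$. Hence, for every metric $g_1$, the dilatation of $f:M_1\to M_0$ is
$$K(f)=\max\{\|v\|_f^2:\ |v|_{g_1}=1\}. \tag{2.2}$$

We use some standard facts of contact geometry [6]. Over a Darboux disc the bundle has a trivialization in which $\eta=dt+y\,dx$. Every compactly supported time-dependent function is the Hamiltonian of a contact isotopy. In particular, a Hamiltonian isotopy of the base lifts to a contact isotopy, which is the identity over the complement of the support of the Hamiltonian.

*Remark.* In the arXiv version of [12], the Hamiltonian (6.8) used to prove Theorem 6.1 depends only on $r=|w_1|$. Its flow is therefore equivariant, and by Theorem 4.3 of that paper it cannot lower the dilatation. The discrepancy comes from (6.6) there, where $-2r$ should be $-4r$. After this correction, the first condition of (6.6) for a function $u(r)$ says that $u''=u'/r$ at $r^2=1/2$, which contradicts the second condition. We do not decide whether symmetry is broken for that particular family.

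## 3. Area-Preserving Maps of a Cylinder

Let $Z=S^1\times\mathbb R$ have coordinates $(x,y)$. For a positive constant or function $a$, put
$$e_a=a^2dx^2+a^{-2}dy^2 .$$
For two metrics $g,h$, let $D(g,h)$ be the pointwise dilatation of the identity between them. It is symmetric, it commutes with pull-back, and $D(g,k)\le D(g,h)D(h,k)$. If $a\le a'$, then $D(e_a,e_{a'})=(a'/a)^2$.

We say that a diffeomorphism is *generated in* a strip if it is the time-one map of a time-dependent Hamiltonian with compact support in that strip.

**Lemma 3.1.** *For every $\varepsilon>0$ there is $\beta>1$, with $\beta^2\le1+\varepsilon$, having the following property. For all constants $a,r>0$ there is $\Phi$, generated in $\{|y|<r\}$, such that*
$$D(\Phi^*e_a,e_a)\le1+\varepsilon\ \text{ on }Z,\qquad \Phi^*e_a=e_{\beta a}\ \text{ at the points of }\{y=0\}.$$

*Proof.* First let $a=r=1$. For small $s$, parametrize the graph $y=s\sin2\pi x$ by a curve $\gamma_s:S^1\to Z$ of constant speed $\beta_s$, with $\gamma_s(0)=(0,0)$. Then $\beta_s>1$ for $s\ne0$. Let $\nu_s$ be its upward unit normal and $k_s$ its curvature.

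The map $(x,\rho)\mapsto\gamma_s(x)+\rho\nu_s(x)$ has Jacobian $\beta_s(1-k_s\rho)$. Replacing $\rho$ by the coordinate $y=\beta_s(\rho-k_s\rho^2/2)$ gives an area-preserving embedding $G_s$ of $\{|y|\le2\}$. It depends smoothly on $s$, and $G_0=\mathrm{id}$. At the points of $\{y=0\}$ we have $G_s^*e_1=e_{\beta_s}$.

The vector field $\partial_sG_s\circ G_s^{-1}$ is divergence free. Its flux across $\gamma_s$ vanishes, because $\int_{\gamma_s}y\,dx=0$ for all $s$. So it has a Hamiltonian. Multiply this Hamiltonian by a cutoff which equals $1$ on $\{|y|\le1/2\}$ and is supported in $\{|y|<1\}$. For small $s$ the resulting isotopy $\Phi_s$ agrees with $G_s$ near $\{y=0\}$, and $\Phi_s\to\mathrm{id}$ in $C^1$ as $s\to0$. Fix a small $s>0$ and take $\beta=\beta_s$.

For general $a$ and $r$, let $T(x,y)=(mx,my/a^2)$, where $m>a^2/r$ is an integer. Then $T^*e_1=(m/a)^2e_a$ and $T^*e_\beta=(m/a)^2e_{\beta a}$. Lift $\Phi_s$ to the plane. The map $T^{-1}\Phi_sT$ descends to $Z$ and has the required properties. ∎

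We now apply the lemma on thinner and thinner strips. The factors $\beta$ multiply, while the dilatation stays small.

**Proposition 3.2.** *For all $\varepsilon>0$ and $L>1$ there are a diffeomorphism $\Psi$, generated in $\{|y|<1\}$, and a smooth function $\alpha(y)\ge1$ such that:*

(i) *$\alpha=1$ for $|y|\ge1/2$, and $\alpha$ equals a constant $b\ge L$ on some interval $[-\rho,\rho]$ with $\rho>0$;*

(ii) *$D(\Psi^*e_1,e_\alpha)\le(1+\varepsilon)^3$ on $Z$.*

*Proof.* We construct maps $\Psi_k$ and numbers $r_0>r_1>\cdots>0$ such that
$$D(\Psi_k^*e_1,e_{\beta^k})<1+\varepsilon\quad\text{on }\{|y|\le r_k\}. \tag{3.1}$$
Start with $\Psi_0=\mathrm{id}$ and $r_0=1/2$. Given $\Psi_k$ and $r_k$, take $\Phi_k$ from Lemma 3.1 with $a=\beta^k$ and $r=r_k$. Put $\Psi_{k+1}=\Psi_k\circ\Phi_k$. Since $\Phi_k$ preserves the strip, pulling back (3.1) gives
$$D(\Psi_{k+1}^*e_1,\Phi_k^*e_{\beta^k})<1+\varepsilon\quad\text{on }\{|y|\le r_k\}.$$
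On $\{y=0\}$ this is (3.1) for $k+1$. By continuity, (3.1) for $k+1$ holds on a strip $\{|y|\le r_{k+1}\}$ with $0<r_{k+1}<r_k$. We also obtain
$$D(\Psi_{k+1}^*e_1,e_{\beta^k})\le(1+\varepsilon)^2\quad\text{on }\{|y|\le r_k\}. \tag{3.2}$$

Choose $n$ with $\beta^n\ge L$, and put $\Psi=\Psi_n$, $b=\beta^n$, $\rho=r_n$. Choose $\alpha$ satisfying (i), with $\beta^k\le\alpha\le\beta^{k+1}$ on $\{r_{k+1}\le|y|\le r_k\}$ for each $k<n$. On that set $\Psi=\Psi_{k+1}$, so (ii) follows from (3.2) and $\beta^2\le1+\varepsilon$. On $\{|y|\le r_n\}$ it follows from (3.1). On $\{|y|\ge r_0\}$ it is trivial. ∎

## 4. Symmetry Breaking at Small Distance

We shall lift $\Psi$ with respect to a second circle action. On the orbit surface of the original action, the same region becomes a tube which is much longer than its circumference. Equivariant maps must match the circumferences of two such tubes.

**Theorem 4.1.** *Let $M$ be a contact circle bundle, $\varepsilon>0$ and $N>1$. There are smooth invariant CR structures $M_0,M_1$ on $M$ and a diffeomorphism $f:M_1\to M_0$, contact isotopic to the identity, such that*
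$$K(f)<1+\varepsilon,\qquad K_{\rm eq}(M_1,M_0)\ge N .$$

*Proof.* Take a round Darboux disc in $\Sigma$ of area $A<|\Sigma|/2$. If $(r,\vartheta)$ are its polar coordinates, put $x=\vartheta/2\pi\in S^1$ and $y=\pi r^2$. In a suitable trivialization, $\eta=dt+y\,dx$. Fix an integer $n>2/A$, and a metric $g$ on $\Sigma$ which equals $dx^2+dy^2$ on the annulus
$$\mathcal A=\{1/(2n)\le y\le3/(2n)\}.$$

On the part of $M$ where $0<y<1/n$, put
$$\kappa=1-ny,\qquad \xi=x+nt\in S^1,\qquad v=y/\kappa\in(0,\infty).$$
Then $(\xi,v,t)$ are coordinates, $\kappa=1/(1+nv)$, and
$$\eta=\kappa\,(dt+v\,d\xi). \tag{4.1}$$
On $HM$ we have $d\xi=\kappa\,dx$ and $dv=\kappa^{-2}dy$. Hence, if $a=\kappa^{3/2}\tilde a$, then
$$a^2dx^2+a^{-2}dy^2=\kappa\,(\tilde a^2d\xi^2+\tilde a^{-2}dv^2)\quad\text{on }HM. \tag{4.2}$$

Take $\Psi,\alpha,b,\rho$ from Proposition 3.2, with $D(\Psi^*e_1,e_\alpha)<1+\varepsilon$ and $b\ge2\sqrt N$. Let $v_0$ be a large parameter. Let $y_0,\kappa_0$ be the corresponding values of $y,\kappa$, and put $B_r=\{|v-v_0|\le r\}\subset\Sigma$. As $v_0\to\infty$ we have $y_0\to1/n$, $\kappa_0\to0$, and $\kappa/\kappa_0\to1$ uniformly on $B_2$.

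Choose a smooth function $a_0(y)$ on $\mathcal A$, with values in $(0,1]$, which equals $\kappa^{3/2}$ on $B_1$ and $1$ outside $B_2$. Let $a_1=\alpha(v-v_0)\,a_0$ on $B_1$, and $a_1=a_0$ elsewhere. For large $v_0$ we also have $a_1\le1$. For $i=0,1$ define
$$g_i=a_i^2dx^2+a_i^{-2}dy^2\ \text{ on }\mathcal A,\qquad g_i=g\ \text{ elsewhere}.$$

By (4.1) and (4.2), the structures $M_0$ and $M_1$ on $p^{-1}(B_1)$ are the lifts, for the form $dt+v\,d\xi$, of the metrics $e_1$ and $e_\alpha$ on the cylinder with coordinates $(\xi,v-v_0)$. Let $f$ be the lift of $\Psi$ for this form, extended by the identity. Since $g_0=g_1$ outside $B_1$, we have $K(f)<1+\varepsilon$.

Suppose now that $K_{\rm eq}(M_1,M_0)<N$ for arbitrarily large $v_0$, and let $F$ be given by Corollary 2.3. The circle $c=\{y=y_0\}$ has $g_0$-length $\kappa_0^{3/2}$. So the Jordan curve $\gamma=F^{-1}(c)$ satisfies
$$\operatorname{length}_{g_1}\gamma\le\sqrt N\,\kappa_0^{3/2}\to0 . \tag{4.3}$$
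It divides $\Sigma$ into parts of areas $y_0$ and $|\Sigma|-y_0$. Both areas stay bounded away from $0$.

The curve $\gamma$ must meet $B_2$. Otherwise it would be short in the fixed metric $g$, and would bound a disc of area $o(1)$. Since $a_1\le1$, the length element of $g_1$ on $\mathcal A$ is at least $|dy|$. Thus $\gamma$ lies in an annulus $\{|y-1/n|\le o(1)\}$. It is essential in this annulus, since otherwise it would again bound a disc of area $o(1)$.

It follows that the side of $\gamma$ containing the centre of the Darboux disc has area $1/n+o(1)$. As $|\Sigma|-y_0>3/n$, this area is exactly $y_0$. Hence $\gamma$ meets $c$, because two disjoint essential curves in the annulus enclose different areas.

On $B_\rho$ we have
$$g_1=b^2\kappa^3dx^2+b^{-2}\kappa\,dv^2 .$$
A path from $c$ to $\partial B_\rho$ therefore has length at least $(1-o(1))\rho\kappa_0^{1/2}/b$. By (4.3), $\gamma$ stays in $B_\rho$. Being essential, it has length at least $(1-o(1))b\kappa_0^{3/2}$. This contradicts (4.3), since $b\ge2\sqrt N$. ∎

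*Remark.* On $S^3$ the Darboux disc and the metric $g$ can be chosen rotationally symmetric. Both structures are then invariant under the standard action of the 2-torus.

## 5. Contact Packing and Planar Networks

The structure $M_0$ in Theorem 4.1 degenerates as $N\to\infty$, so a prescribed $M_0$ requires a different mechanism. In this section we work in $\mathbb R^2\times S^1$ with $\eta=dt+y\,dx$, and $\ell_f$ is defined using the Euclidean metric. A contact diffeomorphism is *generated over* an open set $U\subset\mathbb R^2$ if it is the time-one map of a contact isotopy with compact support in $U\times S^1$.

Write $\Pi(a,b)=(a,b)\times(0,1)$. The first lemma moves two rectangles of total area $3/2$ into a rectangle of area $4/3$.

**Lemma 5.1.** *For every compact set $E_0\subset\Pi(0,\frac34)\cup\Pi(\frac34,\frac32)$ there is a contact diffeomorphism $f_0$, generated over $\Pi(0,\frac32)$, such that*
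$$f_0(E_0\times S^1)\subset\Pi(0,\tfrac43)\times S^1 .$$

*Proof.* Let $\mathcal D$ be the group of increasing diffeomorphisms of $\mathbb R$ which commute with integer translations. Write $R_c(t)=t+c$, and put $a=3/4$.

Identify $t\in S^1$ with the line of angle $\pi t$ in the plane. The universal cover of $SL_2(\mathbb R)$ then acts on $\mathbb R$ by elements of $\mathcal D$, and $R_c$ lies over the rotation matrix of angle $\pi c$. Let $d_s$ be the lift of $\operatorname{diag}(e^s,e^{-s})$ with $d_0=\mathrm{id}$. Here $0\le s\le s_1$ and $\cosh 2s_1=2$. The matrix of $R_ad_sR_ad_s^{-1}$ has trace
$$2\cos^2\pi a-2\sin^2\pi a\,\cosh2s=1-\cosh2s\in[-1,0].$$
So it is elliptic, and its fixed point in the upper half-plane depends smoothly on $s$. Moving this point to $i$ gives a smooth path $h_s\in\mathcal D$, with $h_0=\mathrm{id}$, which conjugates the product to a translation $R_{B(s)}$. We have $B(0)=3/2$ and $2\cos\pi B(s)=1-\cosh2s$. Hence $B$ decreases from $3/2$ to $4/3$. With $k_s=h_sd_s$ and $\tau_s=h_sR_ah_s^{-1}$, we get
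$$\tau_s\,k_sR_ak_s^{-1}=R_{B(s)}. \tag{5.1}$$
Conjugates of $R_a$ move every point to the right. So (5.1) implies $u<\tau_s(u)<u+B(s)$ for all $u$.

On the universal cover of $\{0<y<1\}$, use the coordinates $u=t$ and $v=t+x$. Then $\eta=(1-y)\,du+y\,dv$. For $h,k\in\mathcal D$ define
$$\Gamma_{h,k}(u,v,y)=(h(u),k(v),\hat y),\qquad \frac{\hat y}{1-\hat y}=\frac{y}{1-y}\,\frac{h'(u)}{k'(v)} .$$
This diffeomorphism multiplies $\eta$ by a positive function, and it commutes with $t\mapsto t+1$.

The preimages of the two rectangles are $\{u<v<u+a\}$ and $\{u+a<v<u+2a\}$. Apply $\Gamma_{h_s,h_s}$ to the first and $\Gamma_{k_s,\,\tau_sk_sR_{-a}}$ to the second. By (5.1) the images are
$$\{u<v<\tau_s(u)\}\qquad\text{and}\qquad\{\tau_s(u)<v<u+B(s)\}.$$
They are disjoint and lie over $\Pi(0,B(s))$.

We have obtained an isotopy of contact embeddings into $\Pi(0,\frac32)\times S^1$, starting at the inclusion. Multiply its Hamiltonian by a compactly supported cutoff which equals $1$ near the track of $E_0\times S^1$. The resulting isotopy ends at the required $f_0$. ∎

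A *network* is a finite collection of smooth embedded compact arcs, called edges, which meet only at endpoints. Given a contact diffeomorphism $f$, we call a planar map $F$ *$C$-short* on the network if
$$\operatorname{length}F(\gamma)\le C\,\ell_f(\gamma)\quad\text{for every edge }\gamma .$$
The *stretch* of a segment $[z,z']$ is $|F(z)-F(z')|/|z-z'|$. We shall construct a network and a map $f$ for which no area-preserving embedding is $C$-short. They are assembled from copies of the following block.

Fix an integer $C\ge1$, and put
$$m=60C,\qquad \delta=\frac1{40m},\qquad b=\frac75 .$$
Choose $E_0$ in Lemma 5.1 to be a union of two closed rectangles with $|E_0|\ge\frac32-\delta$. Fix $f_0$, and put $\ell_0=\ell_{f_0}(\partial E_0)$.

Let $\theta>0$ be a small rational number. Let $k$ be the least integer with $k\theta^2(m-\frac12)>\frac1{10}$, and put $w=b+km\theta$. Then $w\theta>\frac1{10}$, so $w\to\infty$ as $\theta\to0$. Consider the polygon
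$$W=\big([0,b]\times[0,1]\big)\cup\big([b,w]\times[0,\theta]\big),$$
which consists of a chamber and a long corridor. Put $z_i=(b+im\theta,\theta)$ for $0\le i\le k$. For $i\ge1$, let $Q_i$ be the closed rectangle of width $\theta$ and height $\theta/2$ with upper right corner $z_i$. The set $W'=\operatorname{int}W\setminus\bigcup Q_i$ has area $b+k\theta^2(m-\frac12)$. For small $\theta$ this lies in $(\frac32,\frac32+\delta]$.

We can therefore choose a smooth positive function $\phi$ on $[0,w]$, equal to $1$ on $[0,\frac43]$ and with integral $\frac32$, such that
$$U=\{0<x<w,\ 0<y<\phi(x)\}\subset W'.$$
The map $\chi(x,y)=\big(\int_0^x\phi,\ y/\phi(x)\big)$ takes $U$ onto $\Pi(0,\frac32)$. It preserves $y\,dx$ and is the identity on $\Pi(0,\frac43)$. Put
$$\hat\chi=\chi\times\mathrm{id},\qquad f=\hat\chi^{-1}f_0\hat\chi,\qquad E=\chi^{-1}(E_0),$$
and extend $f$ by the identity. Then $f$ is generated over $U$. Near $E\times S^1$ we have $f=f_0\hat\chi$, by Lemma 5.1. Hence
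$$\ell_f(\partial E)=\ell_0,\quad\text{independently of }\theta . \tag{5.2}$$
On the other hand, $E$ fills most of the corridor:
$$|W\setminus E|\le \frac{k\theta^2}2+2\delta\le\frac{w\theta}m . \tag{5.3}$$

Finally, let $j$ be a large integer with $jb/w\in\mathbb Z$. Divide the *base* $[0,w]\times\{0\}$ and the *top* $[b,w]\times\{\theta\}$ into *marked segments* of length $w/j$. The *block* is the network formed by $\partial W$, the $\partial Q_i$ and $\partial E$, subdivided at all corners and at the ends of the marked segments. On $\partial W$ and on the $\partial Q_i$, the length $\ell_f$ is Euclidean length.

**Lemma 5.2.** *Put $c=\frac12(10Cm^2)^{-2}$. If $\theta$ is small enough, and then $j$ is large enough, the following holds. Let $F:W\to\mathbb R^2$ be an area-preserving topological embedding which is $C$-short on the block. If the base has stretch $\sigma\ge\frac14$, then some marked segment has stretch at least $\sqrt{\sigma^2+c}$.*

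*Proof.* Write $F=(X,Y)$; we use the same letters for the coordinates of the target. After a rigid motion, $F(0,0)=(0,0)$ and $F(w,0)=(\sigma w,0)$. Note that $\sigma\le C$. The four sides of $W$ other than the base and the top have total length $2+b<4$. Thus
$$X(z_k)-X(z_0)\ge\sigma w-4C. \tag{5.4}$$
Also $|X(z_i)-X(z_{i-1})|\le Cm\theta$ and $\operatorname{diam}F(Q_i)\le2C\theta$.

By (5.4), for small $\theta$ the interval $[X(z_0),X(z_k)]$ contains at least $w/(10Cm\theta)$ non-overlapping intervals $J$ of length $2Cm\theta$. The closed middle half of each $J$ contains some $X(z_i)$ with $i\ge1$. Hence $X(Q_i)$ lies in an interval $I\subset J$ of length $4C\theta$.

Define $\psi=\mathbf 1_I-2/m$ on each $J$, and $\psi=0$ elsewhere. Its integral over each $J$ is zero. So it has a 1-Lipschitz primitive $P$ with $|P|\le4C\theta$. Each chosen $Q_i$ lies in $W\setminus E$ and has area $\theta^2/2$. Since $F$ preserves area, (5.3) gives
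$$\iint_{F(W\setminus E)}\psi(X)\,dX\,dY\ \ge\ \frac{w}{10Cm\theta}\cdot\frac{\theta^2}2-\frac2m\cdot\frac{w\theta}m=\frac{w\theta}{m^2}. \tag{5.5}$$

By Green's theorem, the left side is a signed sum of the integrals of $P(X)\,dY$ over the rectifiable Jordan curves which make up $F(\partial W)$ and $F(\partial E)$. By (5.2), $\partial E$ and the four short sides contribute at most $4C\theta\cdot C(\ell_0+4)$.

Let $(\Delta_SX,\Delta_SY)$ be the increment of $F$ along a marked segment $S$, from left to right. The image of $S$ has length at most $Cw/j$, and $P$ is 1-Lipschitz. So $S$ contributes at most $4C\theta|\Delta_SY|+(Cw/j)^2$. There are fewer than $2j$ marked segments. Take $j\ge2C^2w^2/\theta$, and put $V=\sum_S|\Delta_SY|$. Dividing (5.5) by $\theta$, we find
$$\frac w{m^2}\le4CV+4C^2(\ell_0+4)+1 .$$
Since $\ell_0$ does not depend on $\theta$, it follows that $V\ge w/(5Cm^2)$ for small $\theta$.

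By (5.4), $\sum_S\Delta_SX\ge2\sigma w-4C$. Let $\sigma'$ be the largest stretch of a marked segment. The marked segments have total length less than $2w$, so
$$2w\sigma'\ge\sum_S\sqrt{(\Delta_SX)^2+(\Delta_SY)^2}\ge\sqrt{(2\sigma w-4C)^2+V^2}.$$
Therefore $\sigma'^2\ge\sigma^2-4C^2/w+2c$. For small $\theta$ this is at least $\sigma^2+c$. ∎

**Proposition 5.3.** *For every integer $C\ge1$ there are arbitrarily small closed squares $Q^*$ with the following property. There are a network in $Q^*$ containing $\partial Q^*$, and a contact diffeomorphism generated over $\operatorname{int}Q^*$, for which no area-preserving topological embedding $Q^*\to\mathbb R^2$ is $C$-short.*

*Proof.* We first explain how to rescale the block. Let $A$ be an orientation-preserving similarity of ratio $1/d$, where $d$ is a positive integer. Then $A^*(y\,dx)=d^{-2}y\,dx-dh$ for some function $h$. The map $\hat A(z,t)=(Az,d^{-2}t+h(z))$ of $\mathbb R^3$ multiplies $\eta$ by $d^{-2}$.

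Lift the isotopy generating $f$ to $\mathbb R^3$, and conjugate it by $\hat A$. The result commutes with $t\mapsto t+d^{-2}$, so it descends to $\mathbb R^2\times S^1$. For the new map, the lengths defined by (2.1) are those of the original block multiplied by $1/d$. Thus Lemma 5.2 holds for the image of the block under $A$.

Let $U_0\subset U$ be a compact set which contains a neighbourhood of $E$ and the projection of the support of the isotopy. Call $[0,w]\times[0,2]$ the *box* of the block. On the upper side of each marked segment, place a copy of the block of ratio $1/j$ with that segment as its base. For large $j$, the boxes of these copies lie in the original box and are disjoint from $U_0$. Their interiors are pairwise disjoint and avoid the edges of the original block. Fix $\theta$ and $j$ so that this and Lemma 5.2 both hold.

Take a square $Q$ of side $s=w/d$, with $d$ a large integer. Let $Q^*$ be the concentric square of side $2s$. Divide each side of $Q$ into $4C$ equal segments, which form generation $0$. On each of them place a copy of the block, outside $Q$. The marked segments of these copies form generation $1$. Place copies on these as above, and continue until the segments of a generation $G>C^2/c$ have been defined.

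By the nesting of the boxes, the copies of $U_0$ are pairwise disjoint, and each meets no edge except those of its own copy of $\partial E$. Let the network consist of $\partial Q^*$ and all the copies of the block, with overlapping straight edges subdivided and identified. Let the contact diffeomorphism be the product of the copies of $f$.

Suppose that an area-preserving embedding $F$ is $C$-short. We claim that some segment of generation $0$ has stretch at least $1/4$. Otherwise the images of the division points of $\partial Q$ are within $s/2$ of each other. Every point of $F(\partial Q)$ is within $s/8$ of one of them. Then $\operatorname{diam}F(Q)\le3s/4$, which contradicts $|F(Q)|=s^2$.

Applying Lemma 5.2 $G$ times, we find a segment of generation $G$ with stretch at least $\sqrt{Gc}>C$. This contradicts $C$-shortness. ∎

## 6. Symmetry Breaking with a Prescribed Target

We return to a contact circle bundle $M$ with a given metric $g_0$ on $\Sigma$. The next lemma turns a network into an invariant CR structure.

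**Lemma 6.1.** *Let $f$ be a coorientation-preserving contact diffeomorphism of $M$, and let a network in $\Sigma$ be given. There is a metric $g_1$ such that the dilatation of $f:M_1\to M_0$ satisfies*
$$\sqrt{K(f)}\ \operatorname{length}_{g_1}\gamma\le2\,\ell_f(\gamma)\quad\text{for every edge }\gamma .$$

*Proof.* Let $\Lambda$ be twice the maximum of $\|v\|_f$ over the $g_0$-unit vectors. In the interior of each edge $\gamma$, choose a compact subarc $\gamma'$ with
$$\operatorname{length}_{g_0}(\gamma\setminus\gamma')\le\frac{\ell_f(\gamma)}{4\Lambda}.$$
Choose pairwise disjoint thin neighbourhoods $V_\gamma$ of these subarcs, each avoiding the other edges. On $V_\gamma$ take a smooth $g_0$-orthonormal frame $e,e'$ with $e$ tangent to $\gamma$. Take also a smooth function $\varphi$ with $\|e\|_f\le\varphi\le\frac54\|e\|_f$. Then $\Lambda/\varphi>1$.

Let $\mu$ be a smooth function with $1\le\mu\le\Lambda/\varphi$, equal to $\Lambda/\varphi$ on $\gamma'$ and to $1$ outside a compact subset of $V_\gamma$. Define $g_1$ on $V_\gamma$ by declaring $\mu e$ and $\mu^{-1}e'$ orthonormal, and put $g_1=g_0$ elsewhere. The area form is unchanged.

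At each point of $V_\gamma$, every $g_1$-unit vector $v$ satisfies
$$\|v\|_f^2\le\mu^2\|e\|_f^2+\mu^{-2}\|e'\|_f^2\le\tfrac54\Lambda^2 .$$
Elsewhere $\|v\|_f^2\le\Lambda^2/4$. By (2.2), $K(f)\le\frac54\Lambda^2$. Moreover
$$\operatorname{length}_{g_1}\gamma\le\frac{5\,\ell_f(\gamma)}{4\Lambda}+\frac{\ell_f(\gamma)}{4\Lambda}=\frac{3\,\ell_f(\gamma)}{2\Lambda}.$$
The lemma follows, since $\frac32\sqrt{5/4}<2$. ∎

**Theorem 6.2.** *Let $M_0$ be any smooth invariant CR structure on a contact circle bundle, for example the standard $S^3$, and let $N>1$. There are a smooth invariant CR structure $M_1$ and a diffeomorphism $f:M_1\to M_0$, contact isotopic to the identity, such that*
$$K_{\rm eq}(M_1,M_0)\ge N\,K(f)\ge N\,K(M_1,M_0).$$
*In particular, no equivariant quasiconformal homeomorphism $M_1\to M_0$ is extremal.*

*Proof.* Cover $\Sigma$ by the interiors of finitely many closed Darboux discs, each of area less than $|\Sigma|/2$. Choose $c_0$ so that, in each disc, $g_0$-length and Euclidean length differ by a factor of at most $c_0$. Apply Proposition 5.3 with an integer $C\ge2c_0^2\sqrt N$. Place the small square $Q^*$ in one of the discs, and extend the contact diffeomorphism by the identity to a map $f$ of $M$. Let $g_1$ be given by Lemma 6.1.

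Suppose that $K_{\rm eq}(M_1,M_0)<NK(f)$. By Corollary 2.3 and Lemma 6.1, there is an area-preserving homeomorphism $F$ of $\Sigma$ such that every edge satisfies
$$\operatorname{length}_{g_0}F(\gamma)\le2\sqrt N\,\ell_f(\gamma)\le2c_0\sqrt N\,\ell_f^{\,\rm eucl}(\gamma). \tag{6.1}$$
Here $\ell_f^{\,\rm eucl}$ is the length used in Section 5.

On $\partial Q^*$ this is ordinary Euclidean length. So if $Q^*$ was chosen small enough, depending only on the covering, $g_0$ and $N$, the Jordan curve $F(\partial Q^*)$ lies in one Darboux disc. The side of this curve which is not contained in the disc has area greater than $|\Sigma|/2>|Q^*|$. Hence $F(Q^*)$ lies in the disc.

In the coordinates of that disc, $F$ is an area-preserving embedding of $Q^*$ into the plane. By (6.1) it is $C$-short. This contradicts Proposition 5.3. ∎

*Remarks.* (1) Replacing one of the metrics $g_i$ by a metric $g_i'$ changes $K$ and $K_{\rm eq}$ by a factor of at most $\max D(g_i,g_i')$. So the gaps in Theorems 4.1 and 6.2 persist, with slightly weaker constants, on $C^0$-open sets of invariant structures.

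(2) The structures $M_1$ of Theorem 6.2 are not small perturbations of $M_0$, and our upper bound for $K(M_1,M_0)$ grows with $N$. It remains open whether, for the standard sphere $M_0$, the number $K_{\rm eq}(M_1,M_0)$ is bounded by some function of $K(M_1,M_0)$. By Theorem 6.2, no linear function will do. By Theorem 4.1, no locally bounded function works for all $M_0$ at once.
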